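\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The space form problem for $S^1\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite groups which act freely on $S^1\times S^n$ are determined for each
$n\geqslant3$ with $n\not\equiv3 \bmod 4$. For groups with no element of order
four, in particular for groups of odd order, the problem is solved for every
$n\geqslant 3$.
\end{abstract}

\maketitle

\section{Introduction and linear examples}

This paper concerns the following question: given a finite group $G$ and an
integer $n\geqslant3$, does $G$ act freely, by homeomorphisms, on
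$S^1\times S^n$? Jahren and Kwasik \cite{JK} classified the free involutions of
this manifold, and Khan \cite{K} treated cyclic groups of square--free odd order.
For those groups existence is obvious. For general $G$ it is the first problem,
as it is for spheres.

For spheres, Swan \cite{S} solved the problem up to homotopy, and Milnor \cite{M}
showed that involutions must be central. Madsen, Thomas and Wall constructed the
actions \cite{MTW} and found their dimensions in most cases \cite{MTW3}. For
infinite groups, Connolly--Prassidis \cite{CP} and Adem--Smith \cite{AS}
construct free actions on some $S^n\times\R^k$, but the quotients need not be
compact. Hambleton and Pedersen \cite{HP} extended Milnor's theorem to certain
cocompact actions. The emphasis here is on the exact value of $n$.

Let $n$ be odd. Call a finite group $K$ {\em $n$--spherical} if $H^{n+1}(K;\Z)$ is
cyclic of order $|K|$ and every involution of $K$ is central. The first condition
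says that $K$ has periodic cohomology, of period dividing $n+1$. Call $G$
{\em $n$--admissible} if one of the following holds:
\begin{enumerate}
\item[(I)] $G$ has an $n$--spherical normal subgroup $F$ with $G/F$ cyclic, and
conjugation acts on $H^{n+1}(F;\Z)$ through a homomorphism
$\omega:G/F\to\{\pm1\}$.
\item[(II)] $G$ is generated by two $n$--spherical subgroups $G_1,G_2$ with a
common subgroup $F$ of index two.
\end{enumerate}
For $n$ even, call $G$ $n$--admissible if it is $\Z/l$, $\Z/l\times\Z/2$ or
dihedral.

\begin{thm}\label{main}
Let $n\geqslant3$. A finite group $G$ acting freely on $S^1\times S^n$ is
$n$--admissible. The converse holds if $n\not\equiv3\bmod4$, and it holds for all
$n$ if $G$ has no element of order four.
\end{thm}

\begin{cor}\label{cor}
Let $n\geqslant3$, and suppose that $n\not\equiv3\bmod4$ or that $|G|$ is odd.
If $G$ acts freely and cellularly on a finite dimensional complex homotopy
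equivalent to $S^1\times S^n$, then it acts freely on $S^1\times S^n$.
\end{cor}

For the remaining groups and dimensions we prove a partial result.

\begin{thm}\label{supp}
Let $n\geqslant3$ be odd and let $G$ satisfy {\rm(I)}. Then $G$ acts freely on
$S^1\times S^n$ in each of the following cases:
\begin{enumerate}
\item[(a)] a Sylow $2$--subgroup of $F$ is central in $F$;
\item[(b)] $G/F$ has odd order and $F$ acts freely on $S^n$;
\item[(c)] $n+1$ is divisible by $4|G|_2$, where $|G|_2$ is the $2$--part of $|G|$.
\end{enumerate}
\end{thm}

This falls short of a complete solution. For $n\equiv3\bmod4$ and groups with
elements of order four, part (c) determines the possible $n+1$ in case (I) only
up to a power of two, and we do not settle case (II) in general.

The proof has three steps. We first build a finite Poincar\'e complex $X$ which is
a candidate for the quotient (section 2). We then show that $X$ is homotopy
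equivalent to a manifold as soon as certain of its finite coverings are
(section 3). Finally we choose the $k$--invariant of $X$ so that all these
coverings have manifold models at once (section 4).

This is the strategy of \cite{MTW}, and the tools are classical. Dress induction
\cite{D} was applied to infinite groups by Farrell and Hsiang \cite{FH} and to
structure sets by Nicas \cite{N}. What has to be added is control of the
monodromy around $S^1$. Conjugation by $G$ need not preserve any linear action of
$F$ on $S^n$, even when such actions exist.
\smallskip

We end the introduction with the necessary conditions and some examples.

\begin{lm}\label{central}
If $n\equiv1\bmod4$ and $K$ has period dividing $n+1$, then a Sylow
$2$--subgroup of $K$ is cyclic and central.
\end{lm}

\begin{proof}
Quaternion groups have period four, so all Sylow subgroups of $K$ are cyclic.
Hence $K=\Z/r\rtimes\Z/l$ with $r$ odd and prime to $l$. An automorphism
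$g\mapsto g^a$ of a cyclic group acts on $H^{2d}$ by $a^d$. So $\Z/l$ acts on
$\Z/r$ through a group of exponent dividing the odd number $(n+1)/2$.
\end{proof}

\begin{lm}\label{nec}
If $G$ acts freely on $S^1\times S^n$, then $G$ is $n$--admissible.
\end{lm}

\begin{proof}
The fundamental group $\Gamma$ of the quotient acts freely on $\R\times S^n$, and
$G=\Gamma/C$ with $C\cong\Z$. By \cite{W1}, either $\Gamma=F\rtimes\Z$ with $F$
finite, or $\Gamma=G_1*_FG_2$ with $F$ of index two in the finite groups $G_i$.
Finite subgroups of $\Gamma$ inject into $G$. Let $\omega:\Gamma\to\{\pm1\}$ be
the action on $H_n(\R\times S^n)$; it is trivial on $C$.

For finite $K\subset\Gamma$, the Gysin sequence shows that
$H^{n+1}(K;\Z^\omega)$ is cyclic of order $|K|$, generated by the Euler class.
Apply this to cyclic $K$. If $n$ is even, it follows that $\omega$ is injective on
finite subgroups. Then $\Gamma$ is $\Z$, $\Z\times\Z/2$ or $\Z/2*\Z/2$, and $G$ is
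as claimed.

If $n$ is odd, it follows that $\omega$ is trivial on finite subgroups.
Conjugation by $\gamma$ multiplies the Euler class of $F$ by $\omega(\gamma)$.
This gives (I) or (II), apart from the condition on involutions. A periodic group
with a noncentral involution contains a dihedral group $D$ of order $2p$, with $p$
an odd prime. Then $C\rtimes D$ would act freely, properly and cocompactly on
$\R\times S^n$. Hambleton and Pedersen \cite{HP} proved that no group
$\Z\rtimes D$ does so.
\end{proof}

Only the last step uses that the action is on a manifold. It is not needed if $n$
is even, if $|G|$ is odd, or, by Lemma \ref{central}, if $n\equiv1\bmod4$. So
Corollary \ref{cor} follows from Theorem \ref{main}.

\begin{ex}\label{even}
Let $\zeta$ be a primitive $l$th root of unity. The map
$(t,x)\mapsto(\zeta t,x)$ generates a free action of $\Z/l$. Adjoining
$(t,x)\mapsto(t,-x)$ or $(t,x)\mapsto(\bar t,-x)$ gives a free action of
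$\Z/l\times\Z/2$ or of the dihedral group. This proves Theorem \ref{main} for $n$
even.
\end{ex}

From now on $n=2d-1$ is odd, and cohomology has integer coefficients.

\begin{ex}\label{cyc}
Let $D$ be cyclic, and let $\chi$ be a faithful character, regarded also as a
generator of $H^2(D)$. Suppose that $b^d\equiv\varepsilon\bmod|D|$, where
$\varepsilon=\pm1$. Then
$$V=\chi\oplus\chi^b\oplus\dots\oplus\chi^{b^{d-1}}$$
is a free representation with Euler class $b^{d(d-1)/2}\chi^d$. Put
$T(z_0,\dots,z_{d-1})=(z_1,\dots,z_{d-1},z_0')$, where $z_0'=z_0$ if
$\varepsilon=1$ and $z_0'=\bar z_0$ if $\varepsilon=-1$. Then $T$ is orthogonal,
$\det_\R T=\varepsilon$, and $TgT^{-1}=g^b$ for $g\in D$.
\end{ex}

\begin{ex}
Let $G=(\Z/7\rtimes\Z/3)\times(\Z/13\rtimes\Z/3)$, with both factors nonabelian.
By Theorem \ref{main}, $G$ acts freely on $S^1\times S^n$ exactly when $6$ divides
$n+1$. None of these actions is linear, since every possible $F$ contains a
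nonabelian group of order $21$ or $39$.
\end{ex}

\section{Homotopy models}

Let $K$ be a finite group with $H^{2d}(K)$ cyclic of order $|K|$, and let $k$ be a
generator. There is a finitely dominated oriented Poincar\'e complex $Y(K,k)$ of
dimension $n$, with fundamental group $K$, universal covering homotopy equivalent
to $S^n$, and $k$--invariant $k$. It is unique up to a homotopy equivalence
preserving these data (\cite{S}, \cite[Theorem 4.3]{W1}). For a free
representation $V$, the $k$--invariant of $S(V)/K$ is the Euler class of $V$.

We need one remark about maps between such complexes.
\begin{equation}\label{olum}
\parbox{.82\textwidth}{Two based maps which induce the same isomorphism on $\pi_1$
and have the same degree are homotopic.}
\end{equation}
Indeed, the only obstruction lies in $H^n(Y(K,k);\pi_n)\cong\Z$, and $|K|$ times
it is the difference of the degrees.

Now let $G$ satisfy (I). Choose a surjection $\Z\to G/F$ and form the pullback
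$\Gamma=G\times_{G/F}\Z$. Write $j:\Gamma\to\Z$ for the projection; its kernel is
$F$. The kernel $C$ of $\Gamma\to G$ is infinite cyclic. We regard $\omega$ as a
character of $\Gamma$, trivial on $F$ and on $C$.

Fix a generator $k\in H^{2d}(F)$ and an element $\gamma$ with $j(\gamma)=1$. By
(I), there is a self--equivalence of $Y(F,k)$ of degree $\omega(\gamma)$ which
induces conjugation by $\gamma$. Let $X$ be its mapping torus. This is a
Poincar\'e complex of dimension $2d$ with fundamental group $\Gamma$ and
orientation character $\omega$. Like every mapping torus of a self--map of a
finitely dominated complex, it has the homotopy type of a finite complex
(Mather's trick \cite{Ma}).

For $H\subset G$, let $\Gamma_H$ be its preimage in $\Gamma$ and let $X_H$ be the
corresponding covering of $X$. Put $D=F\cap H$ and write
$\Gamma_H=D\rtimes\langle\gamma_H\rangle$. Then $X_H$ is the mapping torus of a
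self--equivalence of $Y(D,k|_D)$ of degree $\omega(\gamma_H)$ which induces
conjugation by $\gamma_H$. By (\ref{olum}), this description determines its
homotopy type. In particular:

\begin{lm}\label{linear}
Let $V$ be a real orthogonal representation of $\Gamma_H$ of dimension $2d$ with
$\det V=\omega$. Suppose that $V|_D$ is free and has Euler class $k|_D$. Then
$X_H$ is homotopy equivalent to the closed manifold
$(\R\times S(V))/\Gamma_H$. \qed
\end{lm}

\begin{lm}\label{cover}
If $X$ is homotopy equivalent to a closed topological manifold, then $G$ acts
freely on $S^1\times S^n$.
\end{lm}

\begin{proof}
$G$ acts freely on the covering of this manifold with group $C$. Since
$\omega(C)=1$, that covering is homotopy equivalent to $S^1\times S^n$. For
$n\geqslant3$ every such closed manifold is homeomorphic to $S^1\times S^n$
\cite[\S3.1]{JK}.
\end{proof}

\section{Surgery calculations}

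Recall that a finite group is {\em $2$--hyperelementary} if it has the form
$\Z/r\rtimes P$ with $r$ odd and $P$ a $2$--group. The result of this section
holds for every $G$ satisfying (I) and every choice of $k$.

\begin{thm}\label{induction}
$X$ is homotopy equivalent to a closed topological manifold if and only if $X_H$
is, for every $2$--hyperelementary subgroup $H\subset G$.
\end{thm}

One direction is trivial, so assume the condition on the $X_H$. All the groups
$\Gamma_H$ are virtually cyclic, so topological surgery is available also when
$2d=4$ \cite{FQ}.

\subsection{Normal invariants}

\begin{lm}
The Spivak fibration $\nu_X$ has a topological reduction.
\end{lm}

\begin{proof}
The obstruction is the image of $\nu_X$ under the homomorphism
$[X,B\mathrm{G}]\to[X,B(\mathrm{G/Top})]$, where $B\mathrm{G}$ classifies stable
spherical fibrations. It is a class of finite order in a generalized cohomology
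theory. By the transfer, its $p$--primary part vanishes if it vanishes on $X_P$,
for $P$ a Sylow $p$--subgroup of $G$. For $p=2$ this is part of the hypothesis.

Let $p$ be odd. Then $D=F\cap P$ is cyclic and $\omega(\gamma_P)=1$. So $\gamma_P$
acts on $D$ by $g\mapsto g^b$ with $b^d\equiv1$. Take $V$ and $T$ from Example
\ref{cyc}, and let $M$ be the mapping torus of $T$ on $S(V)/D$.

There is a map $Y(D,k|_D)\to S(V)/D$ inducing the identity on $\pi_1$, of degree
prime to $p$, since both $k$--invariants are generators. By (\ref{olum}) it
commutes with the monodromies up to homotopy. Hence it extends to a map
$f:X_P\to M$, which is an isomorphism on homology with $\Z_{(p)}$ coefficients.
The induced map from the Thom spectrum of $f^*\nu_M$ to that of $\nu_M$ is a
$p$--local equivalence, so the top class of the former is $p$--locally spherical.
By the uniqueness of the Spivak fibration, $\nu_{X_P}$ and $f^*\nu_M$ agree after
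localization at $p$. The latter is a vector bundle.
\end{proof}

Write $L(H)=L^h_{2d}(\Z\Gamma_H,\omega)$, and let $I(H)$ be the image of the
assembly map
$$H_{2d}(X_H;\mathbb L\langle1\rangle^\omega)\to L(H).$$
Let $\sigma\in L(G)$ be the surgery obstruction of some degree one normal map to
$X$. The obstructions of all degree one normal maps to $X_H$ form the coset
$\res_H\sigma+I(H)$; see \cite[\S\S17, 18 and Appendix A]{R}. Our hypothesis
therefore says that
\begin{equation}\label{hyp}
\res_H\sigma\in I(H)\quad\text{for all $2$--hyperelementary $H$},
\end{equation}
and we must show that $\sigma\in I(G)$. This follows from the next two lemmas.

\subsection{The prime two}

\begin{lm}
The class of $\sigma$ in $L(G)/I(G)$ has finite odd order.
\end{lm}

\begin{proof}
We use two theorems of Dress. First, $H\mapsto L(H)$ is a Mackey functor, and an
element of $L(G)_{(2)}$ vanishes if its restrictions to all $2$--hyperelementary
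subgroups vanish. This is \cite{D}; see \cite{FH} for the extension to groups with
a finite quotient $G$.

Second, the Burnside ring of $G$, localized at $2$, contains an idempotent $e$
whose number of $K$--fixed points is $1$ if $K$ is $2$--hyperelementary and $0$
otherwise \cite{D0}. This family is closed under subgroups, so
$e=\sum c_H[G/H]$ with $c_H\in\Z_{(2)}$ and each $H$ $2$--hyperelementary.

The element $e$ restricts to $1$ on every $2$--hyperelementary subgroup. By the
first theorem, we have in $L(G)_{(2)}$
$$\sigma=e\sigma=\sum c_H\ind_H^G\res_H\sigma .$$
Naturality of assembly gives $\ind_H^GI(H)\subset I(G)$. So (\ref{hyp}) implies
that $\sigma\in I(G)_{(2)}$.
\end{proof}

\subsection{Odd primes}

\begin{lm}
$L(G)/I(G)$ has no odd torsion.
\end{lm}

\begin{proof}
Invert $2$ throughout, so that decorations play no role. Then
$L_{2d-1}(\Z F)=0$ and $L_{2d}(\Z F)=L_{2d}(\R F)$ \cite[Ch.\,13A]{W}. The latter
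is a free $\Z[1/2]$--module, with one generator for each simple factor of $\R F$
that carries a signature. An automorphism of $F$ permutes these generators up to
sign.

The Wang sequence for $\Gamma=F\rtimes\Z$ \cite{C} identifies $L(G)$ with the
cokernel of $1-\omega(\gamma)\gamma_*$ on $L_{2d}(\Z F)$. Each cycle of this
signed permutation contributes $\Z[1/2]$ or $0$. So $L(G)$ is torsion free.

Rationally, the source of the assembly map is
$\bigoplus_{i>0}H_{2d-4i}(X;\Q^\omega)$. Since $X$ has a finite covering homotopy
equivalent to $S^1\times S^{2d-1}$, only $H_0$ can contribute. If $\omega\ne1$ or
$d$ is odd, the source is therefore torsion, and $I(G)=0$.

Otherwise, the composite of the assembly map with
$L(G)\to L_{2d}(\Z)=\Z[1/2]$ is onto and has torsion kernel. Then $I(G)$ maps
isomorphically to $L_{2d}(\Z)$, so it is a direct summand of $L(G)$. In both cases
the quotient is torsion free.
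\end{proof}

This completes the proof of Theorem \ref{induction}.

\section{Construction of the actions}

\begin{proof}[Proof of Theorem \ref{supp}]
By Lemma \ref{cover} and Theorem \ref{induction}, it suffices to find one
generator $k$ for which $X_H$ has a manifold model for every $2$--hyperelementary
$H$. Choose a Sylow subgroup $S_p\subset F$ for each prime $p$. Restriction
$H^{2d}(F)\to\bigoplus_pH^{2d}(S_p)$ is an isomorphism, so we may prescribe $k$
one prime at a time.

In what follows $H=\Z/r\rtimes P$ is $2$--hyperelementary, $D=F\cap H$, and $D_p$
is a Sylow $p$--subgroup of $D$. For odd $p$ we have $D_p\subset\Z/r$.
\medskip

{\em Case} (a). Here $F$ is the product of the cyclic group $S_2$ and a group of
odd order. By the Frattini argument, for each $p$ there is $\gamma_p\in\Gamma$
with $j(\gamma_p)=1$ which normalizes $S_p$. Say it acts by $g\mapsto g^{a_p}$.
The sign $\varepsilon=\omega(\gamma_p)$ does not depend on $p$, and (I) gives
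$a_p^d\equiv\varepsilon$. Let $b_p$ be the $2$--primary component of $a_p$ in the
group $(\Z/|S_p|)^\times$. Then also $b_p^d\equiv\varepsilon$. Choose generators
$y_p\in H^2(S_p)$ and define
$$k|_{S_p}=b_p^{d(d-1)/2}\,y_p^d .$$

The group $D$ is $2$--hyperelementary with central Sylow $2$--subgroup, hence
cyclic. It is centralized by $\Z/r$: this is clear for the odd part of $D$, and
$D_2$ and $\Z/r$ are normal subgroups of $H$ of coprime orders. Hence $\gamma_H$
acts on $D$ by an automorphism whose order is a power of $2$.

We claim that on $D_p$ this automorphism is $g\mapsto g^{b_p^s}$, where
$s=j(\gamma_H)$. Choose $u\in F$ with $D_p\subset uS_pu^{-1}$. Then
$u\gamma_p^su^{-1}$ acts on $D_p$ with exponent $a_p^s$. It differs from
$\gamma_H$ by an element of $F$ normalizing $D_p$. Such an element acts with odd
order, because $S_2$ is central in $F$. Taking $2$--primary components proves the
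claim.

Let $b$ be the unit modulo $|D|$ with components $b_p$. Conjugation by elements of
$F$ preserves $k$, so $k|_D=b^{d(d-1)/2}\chi^d$ for some generator $\chi$ of
$H^2(D)$. Take $V$ and $T$ from Example \ref{cyc}, and let $\gamma_H$ act on $V$
by $T^s$. By the claim this defines a representation of $\Gamma_H$, and
$\det T^s=\varepsilon^s=\omega(\gamma_H)$. Lemma \ref{linear} applies.
\medskip

{\em Case} (b). Here $\omega=1$. Let $k$ be the $k$--invariant of a free action of
$F$ on $S^n$. Write $\Z/r=Z\times[\Z/r,P]$, where $Z$ is the subgroup fixed by
$P$. Then $Z$ is central in $H$. Since $H/D$ is abelian of odd order, $H=DZ$. So
we may choose $\gamma_H$ to centralize $D$. By (\ref{olum}), the monodromy of
$X_H$ is homotopic to the identity, and $X_H\simeq S^1\times(S^n/D)$.
\medskip

{\em Case} (c). Now $|G|_2$ divides $d/2$. A $2$--subgroup $K$ of $F$ is cyclic or
quaternion, so $H^4(K)$ is cyclic of order $|K|$. If $x$ is a generator, then
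$x^{d/2}$ generates $H^{2d}(K)$ and does not depend on $x$. We call it the
canonical class of $K$. In particular $G$ acts trivially on the $2$--part of
$H^{2d}(F)$.

On the $p$--part, for $p$ odd, $G$ acts by units $a^d$ where the order of $a$
divides $|G|$. These units have odd order and equal $\pm1$, so they are trivial.
We may therefore take $\omega=1$. Let $k|_{S_2}$ be the canonical class, and for
odd $p$ let $k|_{S_p}=y_p^d$ with $y_p$ a generator of $H^2(S_p)$. Then
$k|_{D_p}=\chi_p^d$ for a faithful character $\chi_p$ of $D_p$, $p$ odd.

The group $D$ has at most one involution. Let $Z$ be the subgroup it generates,
trivial if there is none. Then $Z$ is central in $H$, and $A=\Z/r\times Z$ is a
cyclic normal subgroup whose index $f$ divides $|G|_2$. Extend the $\chi_p$ to a
faithful character $\psi$ of $A$, and let $V$ be the sum of $d/f$ copies of
$\ind_A^H\psi$. Note that $d/f$ is even.

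Every element of prime order in $D$ lies in $A$, and $V|_A$ is a sum of faithful
characters. So $V|_D$ is free. Since $V$ is complex, $\det_\R V=1$. It remains to
compute the Euler class.

For $p$ odd, let $h\in H/A$ act on $D_p$ with exponent $a(h)$. The Euler class of
$V|_{D_p}$ is $(\prod_ha(h))^{d/f}\chi_p^d$. This equals $\chi_p^d$, because
$\prod_ha(h)$ is its own inverse.

If $D_2\ne1$, then $V|_{D_2}$ is an even multiple of the representation $U$
induced from the sign character of $Z$. If $D_2$ is cyclic, $U$ is the sum of all
its faithful characters. The product of the units modulo $|D_2|$ has square $1$,
so $V|_{D_2}$ has the canonical Euler class.

If $D_2$ is quaternion of order $2^t$, then $U$ is twice the sum of the faithful
two--dimensional representations $U_i$, where
$i\in(\Z/2^{t-1})^\times/\{\pm1\}$. Each $U_i$ is obtained from $U_1$ by the $i$th
Adams operation, so $c_2(U_i)=i^2c_2(U_1)$. Now
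$(\prod i)^2\equiv\pm1\bmod2^{t-1}$, and hence $(\prod i)^4\equiv1\bmod 2^t$. So
the Euler class is again canonical.

Thus $V|_D$ has Euler class $k|_D$, and Lemma \ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nec} and Example \ref{even}, it remains to construct actions for $n$
odd. The $n$--spherical subgroups of $G$ have central Sylow $2$--subgroups. For
$n\equiv1\bmod4$ this is Lemma \ref{central}. If $G$ has no element of order four,
these Sylow subgroups have order at most two, and so are central by definition.
Hence case (I) follows from Theorem \ref{supp}(a).

In case (II), write $G_i=\langle s_i\rangle\times K$, where $s_i$ has $2$--power
order and $K$ is the odd order factor of $F$. Both $s_1^2$ and $s_2^2$ generate
the Sylow $2$--subgroup of $F$, so we may choose the generators with
$s_1^2=s_2^2$. There is then an isomorphism $G_2\to G_1$ which is the identity on
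$F$. It defines a homomorphism
$$\Gamma=G_1*_FG_2\to G_1$$
which is injective on all finite subgroups.

An $n$--spherical group with cyclic Sylow subgroups acts freely on $S^n$
(\cite{W2}, \cite{MTW3}; if $n=3$, our $G_1$ is cyclic). Let $\Gamma$ act on $S^n$
through $G_1$, and on $\R$ through $\Gamma/F=\Z/2*\Z/2$. The diagonal action on
$\R\times S^n$ is free, proper and cocompact.

The kernel $C$ of the surjection $\Gamma\to G$ is torsion free of finite index,
hence infinite cyclic. So $G$ acts freely on $(\R\times S^n)/C$. This is the
mapping torus of an orientation preserving homeomorphism of $S^n$, and by
\cite[\S3.1]{JK} it is homeomorphic to $S^1\times S^n$.
\end{proof}

\end{document}
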